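\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Z}{\mathbb{Z}}

\title[Stabilization of Lefschetz fibrations]{A short proof of the stabilization theorems for Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Endo, Hasegawa, Kamada, and Tanaka showed that achiral Lefschetz fibrations of genus at least three over a closed oriented surface are classified, up to fiber sums with a universal or an elementary fibration, by the signature and the numbers of singular fibers of each type. We give a short proof which needs neither charts nor a signature formula. It applies to every stabilizing fibration over the sphere with surjective monodromy, and both of their theorems follow from this one statement.
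\end{abstract}

\maketitle

\section{Introduction}

In genus one, Lefschetz fibrations with positive singular fibers are classified by work of Moishezon and Matsumoto (see \cite{Mat86}). In higher genus Auroux obtained a classification up to fiber sums, first for genus two \cite{Aur03} and then for every genus \cite{Aur05}. His general theorem concerns fibrations over $S^2$ with positive singular fibers and a distinguished section. Hasegawa \cite{Has} dispensed with the section. Endo, Hasegawa, Kamada, and Tanaka \cite{EHKT} then allowed an arbitrary closed base and singular fibers of both signs. They proved two stabilization theorems, one for sums with a universal fibration and one for sums with an elementary fibration.

The proofs in \cite{EHKT} encode a fibration by a labeled graph, called a chart, and bring this graph to a normal form. To compare two normal forms they use a signature formula for charts, which rests on Meyer's cocycle and on computations of Endo and Nagami \cite{EN}.

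In this paper we avoid both the normal form and the signature formula. We regard monodromies as elements of a monoid and invert the stabilizing fibration. Two fibrations with the same base and the same numbers of singular fibers then differ by an element of an abelian group $K$. Wajnryb's presentation shows that $K$ has two generators, and a single example shows that the map $K\to\Z^2$ given by length and signature has rank two. This map is therefore injective, which is the theorem. We never need the signature of a relator. The substantial results quoted are the theorem of Kas and Matsumoto, Wajnryb's presentation, and Novikov additivity, all of which are also used in \cite{EHKT}.

Several ingredients come from earlier work. The monoid is a version of the covering semigroups of Kulikov and Kharlamov \cite{KK}. Lemma~\ref{central} is essentially \cite[Lemma~6]{Aur05}, and Auroux already used the stabilizing factorization to simulate inverse twists. Inverting a central element goes back to the Conway--Parker theorem for finite groups \cite{FV}, in the form given by Ellenberg, Venkatesh, and Westerland (see \cite{Wood}); Samperton \cite{Sam} treats bases of positive genus by bordism. The central extension of the mapping class group defined by conjugation relations among twists was studied by Gervais \cite{Ger}. Nosaka \cite{Nos} described its kernel by numbers of twists and signature, using the second homology of the mapping class group and \cite{EN}. Proposition~\ref{kernel} is a counterpart of his result, proved directly. What we add is the reduction in Lemma~\ref{coset}, which treats handles, negative fibers, and separating fibers at once, and the rank argument which replaces the signature computations.

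Section~2 describes Lefschetz fibrations by words. In Section~3 we invert the stabilizing fibration and study $K$. The stabilization theorems are stated and proved in Section~4, and Section~5 contains a comment and a problem.

\section{Word description for Lefschetz fibrations}

This section fixes terminology and defines the monoid. Throughout, $g\geq3$, $\Sigma_g$ is the closed oriented surface of genus $g$, and $\Mg$ is its mapping class group. We write $x^\varphi=\varphi^{-1}x\varphi$ and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Fibrations and monodromy}

\begin{defn}
A \emph{Lefschetz fibration} of genus $g$ is a smooth map $f\colon M\to B$ from a closed connected oriented $4$--manifold to a closed connected oriented surface, with regular fiber $\Sigma_g$ and finitely many critical points. The critical points lie in distinct fibers and have the form $z_1z_2$ (\emph{positive}) or $\bar z_1z_2$ (\emph{negative}) in oriented complex coordinates. No fiber contains a $(\pm1)$--sphere. An \emph{isomorphism} is a pair of orientation preserving diffeomorphisms of the total spaces and of the bases which commute with the projections.
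\end{defn}

Let $\Delta\subset B$ be the set of critical values, and let $\rho\colon\pi_1(B-\Delta,b_0)\to\Mg$ be the monodromy; products in $\Mg$ are ordered so that $\rho$ is a homomorphism. It sends each meridian of a point of $\Delta$ into the set $D$ of right- and left-handed Dehn twists along essential simple closed curves.

The conjugacy classes in $D$ are the \emph{types} of singular fibers. They are $\mathrm I^\pm$, for non-separating curves, and $\mathrm{II}_h^\pm$, for curves which cut off genus $h$, where $1\leq h\leq[g/2]$. The sign is $+$ for right-handed twists. We let $n_0^\pm(f)$ and $n_h^\pm(f)$ count the singular fibers of these types. The class of type $\mathrm I^+$ is denoted by $T$. It generates $\Mg$.

\begin{thm}[Kas \cite{Kas}, Matsumoto \cite{Mat96}]\label{KM}
Every homomorphism $\pi_1(B-\Delta,b_0)\to\Mg$ which sends the meridians into $D$ is the monodromy of a Lefschetz fibration. Two Lefschetz fibrations are isomorphic if their monodromies correspond under an orientation preserving diffeomorphism of the triples $(B,\Delta,b_0)$.
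\end{thm}

A \emph{fiber sum} $f\#f'$ is formed by removing a neighborhood of a regular fiber from each total space and gluing the boundaries by means of an identification of the two fibers. The numbers $n_0^\pm$ and $n_h^\pm$ are additive under fiber sum. So is the signature $\sigma$ of the total space, by Novikov additivity (see \cite{GS}).

\subsection{Words and their moves}

We consider words in \emph{twist letters} $\lt{x}$, for $x\in D$, and \emph{handle letters} $\lt{a,b}$, for $a,b\in\Mg$. The \emph{value} $\pi(w)\in\Mg$ of a word is defined multiplicatively by $\pi\lt{x}=x$ and $\pi\lt{a,b}=[a,b]$. A word is \emph{closed} if its value is $1$. We write $w^\varphi$ for the result of conjugating all entries of $w$ by $\varphi$.

A closed word $w$ defines a fibration $f_w$ as follows. Take a polygon whose boundary, read clockwise, has a side $\gamma$ for each letter $\lt{x}$ and four sides $\alpha\beta\alpha^{-1}\beta^{-1}$ for each letter $\lt{a,b}$. Identify all corners to a point $b_0$, glue the paired sides, and cap each loop $\gamma$ with a disk containing one marked point. This gives a closed surface $B$, whose genus is the number of handle letters, with a marked set $\Delta$. The sides generate $\pi_1(B-\Delta,b_0)$, and the boundary word is the only relation. We let $f_w$ be the fibration with monodromy $\gamma\mapsto x$, $\alpha\mapsto a$, $\beta\mapsto b$. The empty word gives the trivial bundle over $S^2$.

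Cutting the base along a standard system of loops shows that every Lefschetz fibration is isomorphic to some $f_w$. The fiber sums of $f_w$ and $f_v$ are the fibrations $f_{wv^\varphi}$, where $\varphi\in\Mg$ records the gluing.

\begin{defn}
Let $H$ be the monoid of words modulo the following relations, where $x\in D$, $a,b\in\Mg$, and $L$ is any letter:
\begin{align}
\lt{x}\,L&=L\,\lt{x^{\pi(L)}},\tag{R1}\\
\lt{x}\lt{a,b}&=\lt{xa,b}\lt{bxb^{-1}},\tag{R2}\\
\lt{x}\lt{a,b}&=\lt{a,x^ab}\lt{x^a}.\tag{R3}
\end{align}
\end{defn}

Relation (R1) includes the Hurwitz move, and the other two carry a critical value across a handle. All three preserve the value of a word and the number of twist letters of each type. Conjugation permutes the relations, so $w\mapsto w^\varphi$ is an action of $\Mg$ on $H$ by automorphisms.

\begin{lem}\label{moves}
If closed words $w$ and $w'$ are equal in $H$, then $f_w$ and $f_{w'}$ are isomorphic.
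\end{lem}

\begin{proof}
Suppose that a side $\gamma$ of the polygon bounds a marked disk and is followed by a side $\varepsilon$. We can recut the same surface in two ways.
\begin{enumerate}
\item[(a)] Glue the marked disk back to the polygon, and cut it out again along a loop from the corner at the end of $\varepsilon$. This replaces $\gamma\varepsilon$ by $\varepsilon\gamma'$, where $\gamma'=\varepsilon^{-1}\gamma\varepsilon$.
\item[(b)] If $\varepsilon$ is a paired side, cut off a triangle along the diagonal $\varepsilon'=\gamma\varepsilon$ and reattach it along $\varepsilon$. This replaces $\gamma\varepsilon\cdots\varepsilon^{-1}$ by $\varepsilon'\cdots\varepsilon'^{-1}\gamma$.
\end{enumerate}
Applying (a) once or four times gives (R1). Relations (R2) and (R3) are given by
\begin{align*}
\gamma\alpha\beta\alpha^{-1}\beta^{-1}
&\xrightarrow{\rm(b)}\alpha'\beta\alpha'^{-1}\gamma\beta^{-1}
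\xrightarrow{\rm(a)}\alpha'\beta\alpha'^{-1}\beta^{-1}(\beta\gamma\beta^{-1}),\\
\gamma\alpha\beta\alpha^{-1}\beta^{-1}
&\xrightarrow{\rm(a)}\alpha\gamma'\beta\alpha^{-1}\beta^{-1}
\xrightarrow{\rm(b)}\alpha\beta'\alpha^{-1}\beta'^{-1}\gamma',
\end{align*}
where $\alpha'=\gamma\alpha$, $\gamma'=\alpha^{-1}\gamma\alpha$, and $\beta'=\gamma'\beta$. Thus two words which differ by one relation are read from two polygons for the same fibration, and Theorem~\ref{KM} applies.
\end{proof}

\section{Signature as a stable invariant}

In this section we fix a closed word $u$ in twist letters whose entries generate $\Mg$ and include an element of $T$. We invert $u$ and then bring in the signature.

\subsection{Inverting a fibration}

\begin{lem}\label{central}
In $H$ the element $u$ is central and satisfies $u^\varphi=u$ for all $\varphi\in\Mg$. For every $t\in T$ there is $v\in H$ with $u=\lt{t}v=v\lt{t}$.
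\end{lem}

\begin{proof}
Repeated use of (R1) gives
\begin{equation}\label{pass}
vw=wv^{\pi(w)}
\end{equation}
for any word $w$ and any word $v$ in twist letters. In particular $\lt{x}v=v\lt{x}$ whenever $\lt{x}v$ is closed, so $u$ is unchanged by cyclic permutation. For each letter $\lt{x}$ of $u$ we can therefore write
\[
u=\lt{x}v=v\lt{x}=\lt{x}v^x=u^x .
\]
These $x$ generate $\Mg$, so $u^\varphi=u$ for all $\varphi$. By \eqref{pass}, $u$ is central. For the last assertion, take $x\in T$ in the display and conjugate $x$ to $t$.
\end{proof}

Since $u$ is central, we can form the monoid $\widehat H$ of fractions $wu^{-j}$, with $w\in H$ and $j\geq0$. By its definition, two words $w,w'$ are equal in $\widehat H$ if and only if $wu^N=w'u^N$ in $H$ for some $N\geq0$. The value $\pi$ extends to $\widehat H$.

By Lemma~\ref{central}, $\lt{t}$ is invertible in $\widehat H$ for every $t\in T$. Let $A$ be the group generated by these elements, and put
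\[
K=\ker(\pi\colon A\to\Mg).
\]

\begin{lem}\label{coset}
Suppose that two words $w,w'$ have the same number of handle letters and the same number of twist letters of each type. Then $w'\in wA$ in $\widehat H$.
\end{lem}

\begin{proof}
By (R1) we have $AL=LA$ for every letter $L$. Hence the cosets of $A$ form a quotient monoid of $\widehat H$, in which $\lt{t}\equiv1$ for all $t\in T$. Taking $L=\lt{t}$ in (R1), and $x=t$ in (R2) and (R3), we find
\[
\lt{x}\equiv\lt{x^t},\qquad \lt{a,b}\equiv\lt{ta,b},\qquad \lt{a,b}\equiv\lt{a,t^ab}.
\]
The set $T$ is closed under conjugation and generates $\Mg$. So the coset of a twist letter depends only on its type, and all handle letters have the coset of $\lt{1,1}$. Now (R1) says that the cosets of any two letters commute. Thus $w\equiv w'$.
\end{proof}

\subsection{Length and signature}

Let $n(w)$ be the number of letters of type $\mathrm I^+$ in $w$. For closed $w$, let $\sigma(w)$ be the signature of the total space of $f_w$. Both numbers are additive and depend only on the class of $w$ in $H$, the second by Lemma~\ref{moves}. They extend to fractions by
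\[
n(wu^{-j})=n(w)-j\,n(u),\qquad \sigma(wu^{-j})=\sigma(w)-j\,\sigma(u),
\]
where $\sigma$ is defined on elements of value $1$. In particular we obtain a homomorphism $(n,\sigma)\colon K\to\Z^2$.

\begin{exam}\label{pencil}
Take a Lefschetz pencil of curves of bidegree $(2,g+1)$ on $\mathbb{CP}^1\times\mathbb{CP}^1$. Blowing up its $4g+4$ base points gives a fibration of genus $g$ over $S^2$, with signature $-4g-4$ and Euler characteristic $4g+8$. It therefore has $(4g+8)-(4-4g)=8g+4$ singular fibers, all positive. Curves of bidegrees $(d,e)$ and $(2-d,g+1-e)$ have intersection number $g+1$ if $d=1$, and an even intersection number otherwise. This number is never $1$, so no vanishing cycle separates. A word for this fibration thus gives an element of $K$ with $(n,\sigma)=(8g+4,-4g-4)$.
\end{exam}

Let $c_0,\dots,c_{2g}$ be the Humphries curves on $\Sigma_g$. The curves $c_i$ and $c_{i+1}$ meet transversely once for $1\leq i<2g$, as do $c_0$ and $c_4$, and all other pairs are disjoint. Let $\zeta_i\in T$ be the twist along $c_i$. We need only the following outline of Wajnryb's presentation; the explicit words are listed in \cite[Section~2.2]{EHKT}.

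\begin{thm}[Wajnryb \cite{Waj83,Waj99}]\label{wajnryb}
The group $\Mg$ has a presentation with generators $\zeta_0,\dots,\zeta_{2g}$ and the following relations:
\begin{enumerate}
\item $\zeta_i\zeta_j=\zeta_j\zeta_i$ if $c_i$ and $c_j$ are disjoint, and $\zeta_i\zeta_j\zeta_i=\zeta_j\zeta_i\zeta_j$ if they meet;
\item a hyperelliptic relation, which says that a certain word $p$ commutes with a certain conjugate $q^{-1}\zeta_1q$;
\item one $3$--chain relation;
\item one lantern relation, which equates a product of four conjugates of generators with a product of three.
\end{enumerate}
\end{thm}

\begin{prop}\label{kernel}
The homomorphism $(n,\sigma)\colon K\to\Z^2$ is injective.
\end{prop}

\begin{proof}
For $s\in A$ and $t\in T$ we have
\begin{equation}\label{conj}
s^{-1}\lt{t}s=\lt{t^{\pi(s)}},
\end{equation}
since this is (R1) when $s$ is a generator of $A$. Hence $K$ is central in $A$. Every $t\in T$ is conjugate to $\zeta_1$ by a word in the $\zeta_i$, so \eqref{conj} also shows that the elements $\lt{\zeta_i}$ generate $A$. Consequently $K$ is generated by Wajnryb's relators, evaluated on the $\lt{\zeta_i}$.

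The relations in (1) and (2) can be rewritten as
\[
\zeta_i^{\,\zeta_j}=\zeta_i,\qquad \zeta_i^{\,\zeta_j\zeta_i}=\zeta_j,\qquad \zeta_1^{\,qpq^{-1}}=\zeta_1 .
\]
By \eqref{conj} they hold in $A$. Thus the abelian group $K$ is generated by the two remaining relators, and there is a surjection $\Z^2\to K$.

The lantern relator, or its inverse, has $(n,\sigma)=(1,m)$ for some integer $m$. This vector is not proportional to the vector $(8g+4,-4g-4)$ of Example~\ref{pencil}, because $0<4g+4<8g+4$. So the composite $\Z^2\to K\to\Z^2$ has rank two and is injective. As its first map is onto, its second map is injective.
\end{proof}

\section{Stabilization theorems}

We first prove a general statement, and then deduce the two theorems of \cite[Section~4]{EHKT}. Let $f\colon M\to B$ and $f'\colon M'\to B$ be Lefschetz fibrations of genus $g\geq3$ over the same closed connected oriented surface. Consider the conditions
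\begin{enumerate}
\item[(i)] $n_0^\pm(f)=n_0^\pm(f')$;
\item[(ii)] $n_h^\pm(f)=n_h^\pm(f')$ for $1\leq h\leq[g/2]$;
\item[(iii)] $\sigma(M)=\sigma(M')$.
\end{enumerate}

\begin{thm}\label{main}
Let $f_0$ be a Lefschetz fibration of genus $g$ over $S^2$ whose monodromy is onto $\Mg$. Then the isomorphism class of $f\#Nf_0$ does not depend on the gluings. Moreover, $f\#Nf_0$ and $f'\#Nf_0$ are isomorphic for some $N\geq0$ if and only if {\rm(i)}, {\rm(ii)}, and {\rm(iii)} hold.
\end{thm}

\begin{proof}
The conditions are necessary because the numbers in them are invariant under isomorphism and additive under fiber sum.

Separating twists act trivially on $H_1(\Sigma_g)$, so $f_0$ has a fiber of type $\mathrm I^+$ or $\mathrm I^-$. Reversing the orientations of all total spaces exchanges the signs of the types and does not affect the statement. We may therefore assume that $f_0$ has a fiber of type $\mathrm I^+$. Choose closed words $w,w',u$ for $f,f',f_0$. Then $u$ is as in Section~3. Since $u^\varphi=u$ in $H$, every fiber sum $f\#Nf_0$ is isomorphic to $f_{wu^N}$, and likewise for $f'$.

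Assume (i), (ii), and (iii). Both $w$ and $w'$ have as many handle letters as the genus of $B$. By (i), (ii), and Lemma~\ref{coset}, we have $w'=w\kappa$ in $\widehat H$ for some $\kappa\in A$. Both words are closed, so $\kappa\in K$. Conditions (i) and (iii) give $n(\kappa)=\sigma(\kappa)=0$, and hence $\kappa=1$ by Proposition~\ref{kernel}. Thus $wu^N=w'u^N$ in $H$ for some $N$, and Lemma~\ref{moves} completes the proof.
\end{proof}

\begin{defn}
A Lefschetz fibration of genus $g$ over $S^2$ is \emph{universal} if all its singular fibers have type $\mathrm I^+$ and its vanishing cycles include curves $a_0,\dots,a_{2g}$ which intersect in the same pattern as $c_0,\dots,c_{2g}$.
\end{defn}

\begin{thm}[{\cite{EHKT}}]\label{universal}
Let $f_0$ be universal. Then $f\#Nf_0$ and $f'\#Nf_0$ are isomorphic for some $N\geq0$ if and only if {\rm(i)}, {\rm(ii)}, and {\rm(iii)} hold.
\end{thm}

\begin{proof}
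By the change of coordinates principle \cite[Section~1.3]{FM}, we may assume that $a_i=c_i$ for $i\geq1$. The complement of this chain is a disk. So $a_0$ is determined up to isotopy by which of the two arcs of $c_4-(c_3\cup c_5)$ it crosses. The hyperelliptic involution which preserves each curve of the chain exchanges these arcs, so we may also assume that $a_0=c_0$. The monodromy group of $f_0$ then contains every $\zeta_i$, and Theorem~\ref{main} applies.
\end{proof}

\begin{defn}
A Lefschetz fibration over $S^2$ is \emph{elementary} if it has exactly two singular fibers, of types $\mathrm I^+$ and $\mathrm I^-$, with a common vanishing cycle.
\end{defn}

\begin{thm}[{\cite{EHKT}}]\label{elementary}
Let $f_\star$ be an elementary fibration of genus $g$. Then some fiber sum $f\#Nf_\star$ is isomorphic to some fiber sum $f'\#Nf_\star$, for some $N\geq0$, if and only if {\rm(i)}, {\rm(ii)}, and {\rm(iii)} hold.
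\end{thm}

\begin{proof}
Necessity again follows from additivity. For every $t\in T$ the word $\lt{t}\lt{t^{-1}}$ describes $f_\star$. Hence $\prod_{i=0}^{2g}\lt{\zeta_i}\lt{\zeta_i^{-1}}$ describes a fiber sum $f_0$ of $2g+1$ copies of $f_\star$. Its monodromy is surjective, so Theorem~\ref{main} gives sufficiency.
\end{proof}

\section{Variations and problems}

Theorem~\ref{elementary} remains true for any fibration $f_\star$ of genus $g$ over $S^2$ which has a non-separating vanishing cycle. Indeed, for each $i$ we can conjugate a word for $f_\star$ so that it contains $\lt{\zeta_i}$ or $\lt{\zeta_i^{-1}}$. The product of these $2g+1$ words describes a fiber sum with surjective monodromy.

The chart method has two by-products which we have not recovered, and which are not part of the stabilization theorems as stated. One is the signature formula. The other is a value of $N$ in terms of the numbers of edges of charts for $f$ and $f'$. We do not know whether $N$ has to depend on $f$ and $f'$ at all.

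\begin{prob}
Can the integer $N$ in Theorem~\ref{main} be bounded in terms of $f_0$ alone?
\end{prob}

\end{document}
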